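\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Parameterising preorders on a commutative monoid]{A short proof of
the parameterisation theorem for preorders on a commutative monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Metcalfe, and Santschi showed that the total preorders on a
finitely generated commutative monoid are effectively parameterised by
countably many semi-algebraic sets with rational hyperplanes removed.
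We give a short proof of this theorem, including its version for monoid
actions. By inverting one generator at a time, we show that every
preorder is defined by a boolean combination of real linear
inequalities. The preorder axioms then say that certain polyhedra have no
integer points, and Kronecker's approximation theorem turns this into
semi-algebraic conditions on the coefficients. We also recover the
decidability of the universal theory of totally ordered commutative
monoids.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction and main results} \label{sec:Introduction}

Let $(\Pi,+)$ be a commutative monoid and let $S$ be a {\em $\Pi$-set},
that is, a set with an action $(s,u) \mapsto s+u$ of $\Pi$. The main
example is $S=\Pi$. By a {\em preorder} on $S$ we mean a total (hence
reflexive) and transitive relation $\leq$ such that $s \leq t$ implies
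$s+u \leq t+u$ for all $u \in \Pi$. Its strict part is denoted by $<$ and
its symmetric part by $\approx$. The preorders on $S$ form a space
$\cP_\Pi(S)$, in which the sets $\{s<t\}:=\{{\leq} \mid s<t\}$ are a
subbasis for the closed sets.

A subset of $\RR^N$ is {\em $\QQ$-semi-algebraic} if it is defined by a
boolean combination of polynomial inequalities over $\QQ$; boolean
combinations are always finite. Removing from such a set $A$ a countable
union $H$ of affine hyperplanes defined over $\QQ$ leaves an {\em
admissible} set $A \setminus H$. The purpose of this paper is to give a
short proof of the following theorem of Draisma, Metcalfe, and Santschi,
which is the main result of~\cite{DMS26}.

\begin{thma} \label{thm:Main}
Let $\Pi$ be a finitely generated commutative monoid and $S$ a finitely
generated $\Pi$-set. There are admissible sets $C_i=A_i \setminus H_i
\subseteq \RR^{N_i}$ and continuous maps $\phi_i:C_i \to \cP_\Pi(S)$, for
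$i=1,2,\ldots$, such that:
\begin{enumerate}
\item the images of the $\phi_i$ cover $\cP_\Pi(S)$; and
\item for all $i$ and all $s,t \in S$, there is a $\QQ$-semi-algebraic set
$A'_{ist} \subseteq A_i$ with $\phi_i^{-1}(\{s<t\})=A'_{ist} \setminus H_i$.
\end{enumerate}
From a finite presentation of $(\Pi,S)$ one can compute $C_1,C_2,\ldots$ in
turn, and from the presentation together with $i,s,t$ one can compute
$A'_{ist}$.
\end{thma}

In our construction, $H_i$ is always the union of {\em all} rational
hyperplanes, and the preimages in (2) are open as well as closed. The next
theorem, also from~\cite{DMS26}, is deduced there from a description of
preorders by decorated trees. We prove it directly, and it is the only
structural fact about preorders that we use. Write $\NN:=\ZZ_{\geq 0}$ and
$[m]:=\{1,\ldots,m\}$, and let $\NN^n$ act on $\NN^n \times [m]$ through
the first factor.

\begin{thma} \label{thm:Ineqs}
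Let $\leq$ be a preorder on $\NN^n \times [m]$ and let $j,l \in [m]$. The
set of pairs $(\alpha,\beta)$ with $(\alpha,j) \leq (\beta,l)$ is defined
by a boolean combination of conditions $\alpha_i \leq a$, $\beta_i \leq a$,
and $\langle \alpha-\beta,\mu \rangle \leq c$, with $a \in \NN$, $\mu \in
\RR^n$, and $c \in \RR$.
\end{thma}

For completeness, we also derive the principal application given
in~\cite{DMS26}.

\begin{thma} \label{thm:Algorithm}
Given a finite presentation of $(\Pi,S)$ and a boolean combination $\psi$
of inequalities between specified elements of $S$, one can decide whether
some preorder on $S$ satisfies $\psi$. In particular, totally ordered
commutative monoids have a decidable universal theory.
\end{thma}

\subsection*{Organisation of the paper and related literature}

After collecting some classical tools in \S\ref{sec:Preliminaries}, we
prove the analogue of Theorem~\ref{thm:Ineqs} for groups in
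\S\ref{sec:Groups}. This case is essentially known
\cite{Robbiano85,Rust97}, and the approach by separating convex sets is
also found in~\cite{Khovanskii22} and~\cite[\S4]{DMS26}. We need only
compare two orbits at a time, with no uniqueness statement and no
compatibility between different pairs of orbits.

In \S\ref{sec:Monoids} we pass to monoids. Three ideas there come
from~\cite[\S6]{DMS26}: to run the induction over $\Pi$-sets, to compare a
preorder with its localisation on a stable subset $T$ where the two agree,
and to consider the elements lying below and above $T$. In that paper all
of $\Pi$ is inverted at once, and $S$ must then be stratified by pairs of
ideals. We invert a single generator. Then $T$ is just a translate of $S$,
and $S \setminus T$ is free over a monoid with fewer generators.

The main simplification is in \S\ref{sec:Loci}. In~\cite[\S5 and
\S6.6]{DMS26}, the parameters that yield preorders are found by minimising,
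pulling back, and comparing decorated trees, case by case. We replace all
of this by Proposition~\ref{prop:Listable}, which concerns arbitrary linear
inequalities in integer unknowns. Its method is borrowed from integer
programming: an open polyhedron without integer points is bounded in some
integer direction (see~\cite{Khinchine48,BCCZ10} for much stronger results),
so that one can recurse on finitely many slices, as in Lenstra's
algorithm~\cite{Lenstra83}. Khachiyan and Porkolab~\cite{KP00} combined
this method with Kronecker's theorem and real quantifier elimination, and a
close relative of our Lemma~\ref{lm:Flat} is proved
in~\cite[\S6.4]{DJLMPW18}. We apply the method with the coefficients as
parameters.

Theorems~\ref{thm:Main}--\ref{thm:Algorithm} are deduced in
\S\ref{sec:Mains}. No result of~\cite{DMS26} is used. The other
contributions of that paper, namely the tree descriptions themselves and
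the results on spectrality, dimension, and closed points, are not reproved
here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries} \label{sec:Preliminaries}

\subsection{Classical tools}

We use the following textbook results.
\begin{description}
\item[Separation] If $X,Y$ are disjoint nonempty convex subsets of a
finite-dimensional real affine space $L$, then some non-constant affine
function on $L$ is $\leq 0$ on $X$ and $\geq 0$ on $Y$
\cite[Theorem~11.3]{Rockafellar70}.
\item[Decomposition] A nonempty real polyhedron $\{z \mid Mz \geq b\}$ is
the sum of a bounded set and the cone $\{v \mid Mv \geq 0\}$
\cite[\S8.2]{Schrijver86}.
\item[Kronecker's theorem] If the coordinates of $v \in \RR^d$ are linearly
independent over $\QQ$, then $\RR_{\geq 0}v+\ZZ^d$ is dense in $\RR^d$
\cite[Theorem~444]{HW79}.
\item[Tarski's theorem] Any set defined by a first-order formula in
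$(\RR,+,\cdot,<,0,1)$ is $\QQ$-semi-algebraic, and a quantifier-free
definition of it can be computed \cite{Tarski51}.
\end{description}

\subsection{Congruences and presentations} \label{ssec:Presentations}

Let $\Pi$ and $S$ be finitely generated. A subset $X \subseteq S$ is {\em
stable} if $X+\Pi \subseteq X$, and a {\em congruence} on $S$ is an
equivalence relation preserved by the action. The following lemma combines
well-known results of Dickson and R\'edei.

\begin{lm} \label{lm:Noether}
The stable subsets of $S$ and the congruences on $S$ both satisfy the
ascending chain condition, and hence are finitely generated.
\end{lm}

\begin{proof}
By Hilbert's basis theorem, the vector space $\QQ S$ with basis $S$ is a
Noetherian module over the monoid algebra $\QQ\Pi$. Both posets embed into
its poset of submodules: send a stable subset to its span, and a congruence
$E$ to the kernel of $\QQ S \to \QQ(S/E)$.
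\end{proof}

Thus $\Pi$ is the quotient of some $\NN^n$ by finitely many relations, and
the $\NN^n$-set $S$ is the quotient of some $F:=\NN^n \times [m]$ by the
congruence generated by finitely many pairs $(s_1,t_1),\ldots,(s_r,t_r)$.
These data form a {\em finite presentation} of $(\Pi,S)$, and elements of
$S$ are specified by representatives in $F$. For $S=\Pi$ we take $m=1$ and
the relations of $\Pi$. Since $\approx$ is always a congruence, pulling
back identifies $\cP_\Pi(S)$ with the set of preorders on $F$ in which
$s_i \approx t_i$ for all $i \in [r]$.

\subsection{Piecewise linear relations}

Set $\Pi_{k,n}:=\ZZ^k \times \NN^n$. For a finite set $J$ of {\em labels},
this monoid acts on $\Pi_{k,n} \times J$ through the first factor.

\begin{de}
A relation between elements $(\alpha,j)$ and $(\beta,l)$ of $\Pi_{k,n}
\times J$ is {\em piecewise linear} if it is a boolean combination of
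conditions
\[ j=j_0, \qquad l=j_0, \qquad \alpha_i \leq a, \qquad \beta_i \leq a,
\qquad \langle \alpha-\beta,\mu \rangle \leq c, \]
where $j_0 \in J$, $i \in [k+n]$, $a \in \NN$, $\mu \in \RR^{k+n}$, and
$c \in \RR$.
\end{de}

This class is closed under interchanging the two arguments. So if a
preorder $\leq$ is piecewise linear, then so are $<$ and $\approx$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The case of groups} \label{sec:Groups}

We start with a standard refinement of the separation theorem;
see~\cite{Soltan21} for a survey of such results.

\begin{lm} \label{lm:Separation}
If $X,Y \subseteq \RR^k$ are disjoint convex sets, then some boolean
combination of affine half-spaces contains $X$ and is disjoint from $Y$.
\end{lm}

\begin{proof}
We may assume that $X,Y$ are nonempty, and use induction on the dimension
of the affine hull $L$ of $X \cup Y$. Choose an affine function $h$,
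non-constant on $L$, with $h \leq 0$ on $X$ and $h \geq 0$ on $Y$. By
induction, some boolean combination $Z$ of half-spaces contains $X \cap
\{h=0\}$ and is disjoint from $Y \cap \{h=0\}$. Now take $\{h<0\} \cup
(\{h=0\} \cap Z)$.
\end{proof}

\begin{prop} \label{prop:Groups}
Every preorder on $\ZZ^k \times J$ is piecewise linear.
\end{prop}

\begin{proof}
Translations are invertible here, so they preserve both $\leq$ and $<$. Fix
$j,l \in J$ and set $U:=\{u \in \ZZ^k \mid (u,j) \leq (0,l)\}$. Then
$(\alpha,j) \leq (\beta,l)$ if and only if $\alpha-\beta \in U$. By
Lemma~\ref{lm:Separation}, it suffices to show that $U$ and $\ZZ^k
\setminus U$ have disjoint convex hulls.

Suppose that a convex combination of points in $U$ equals a convex
combination of points in $\ZZ^k \setminus U$. The coefficients solve a
rational system of linear equations and inequalities, so they may be taken
rational. Clearing denominators gives
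\[ u_1+\cdots+u_r=v_1+\cdots+v_r \]
with $r \geq 1$, all $u_i \in U$, and all $v_i \in \ZZ^k \setminus U$. But
$(u_i,j) \leq (0,l) < (v_i,j)$ for each $i$. Replacing the $u_i$ by the
$v_i$ one at a time, we obtain $(\sum_i u_i,j)<(\sum_i v_i,j)$, a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The case of monoids} \label{sec:Monoids}

\begin{thm} \label{thm:PL}
Every preorder $\leq$ on $S:=\Pi_{k,n} \times J$ is piecewise linear.
\end{thm}

\begin{proof}
We use induction on $n$, for all $k$ and $J$ simultaneously. The case $n=0$
is Proposition~\ref{prop:Groups}. Let $n \geq 1$ and let $e$ be the
$(k+1)$-st unit vector.

{\em Inverting $e$.} On $S':=\Pi_{k+1,n-1} \times J \supseteq S$ define
\[ s \leq' t \quad :\Leftrightarrow \quad s+re \leq t+re \text{ for all
sufficiently large } r \in \NN. \]
For large $r$, both $s+re$ and $t+re$ lie in $S$, and an inequality between
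them persists as $r$ grows. So $\leq'$ is total. It is also transitive and
preserved by $\Pi_{k,n}$ and by $-e$. Hence it is a preorder on the
$\Pi_{k+1,n-1}$-set $S'$, and is piecewise linear by induction. For $s,t
\in S$ we have
\begin{equation} \label{eq:Coarser}
s \leq t \ \Rightarrow\ s \leq' t, \qquad \text{and therefore} \qquad
s <' t \ \Rightarrow\ s<t.
\end{equation}

The congruences $E_r:=\{(s,t) \in S^2 \mid s+re \approx t+re\}$ form an
ascending chain whose union is the restriction of $\approx'$ to $S$. By
Lemma~\ref{lm:Noether}, this union equals $E_D$ for some $D \geq 1$. Set
$T:=S+De$. If $s,t \in T$ and $s \approx' t$, then $(s-De,t-De) \in E_D$.
Thus
\begin{equation} \label{eq:T}
s \approx' t \ \Rightarrow\ s \approx t \qquad \text{for all } s,t \in T.
\end{equation}
As $T$ is defined by $\alpha_{k+1} \geq D$, it suffices to describe the
relation $s \leq t$ in each of the following two cases.

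{\em Neither $s$ nor $t$ lies in $T$.} Regarding the $(k+1)$-st coordinate
as part of the label identifies $S \setminus T$ with $\Pi_{k,n-1} \times
(\{0,\ldots,D-1\} \times J)$. The restriction of $\leq$ is a preorder on
this $\Pi_{k,n-1}$-set, so it is piecewise linear by induction. Conditions
on the new labels are boolean combinations of conditions on the old labels
and conditions $\alpha_{k+1} \leq a$ and $\beta_{k+1} \leq a$, so this case
is done.

{\em At least one of $s,t$ lies in $T$.} Consider the sets
\begin{align*}
S_- &:= \{s \in S \mid s \approx' q \text{ and } s \leq q
\text{ for some } q \in T\},\\
S_+ &:= \{s \in S \mid s \approx' q \text{ and } q \leq s
\text{ for some } q \in T\}.
\end{align*}
They are stable because $T$ is. By Lemma~\ref{lm:Noether}, each is a finite
union of sets $s_0+\Pi_{k,n}$, and such a set is defined by fixing the
label and bounding the last $n$ coordinates from below. By \eqref{eq:T},
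the elements $q \in T$ in a given $\approx'$-class are all
$\approx$-equivalent. Together with \eqref{eq:Coarser}, this gives
\begin{align*}
s \leq t \quad &\Leftrightarrow \quad s<'t \ \text{ or }\ (s \approx' t
\text{ and } s \in S_-) && \text{if } t \in T,\\
s \leq t \quad &\Leftrightarrow \quad s<'t \ \text{ or }\ (s \approx' t
\text{ and } t \in S_+) && \text{if } s \in T.
\end{align*}
Both right-hand sides are piecewise linear.
\end{proof}

\begin{ex}
Write $\NN^2$ multiplicatively, with generators $x,y$. In the first example
of~\cite{DMS26}, we have $1<y<y^2<\cdots<x$, and the remaining monomials
form one class above $x$. Inverting $x$ makes all elements equivalent, and
we may take $D=2$. Then $T$ consists of the multiples of $x^2$, the set
$S_-$ is everything, and $S_+$ is generated by $x^2$ and $xy$. The
induction continues with the two copies $\{y^b\}$ and $\{xy^b\}$ of $\NN$.
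\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Semi-algebraic loci of parameters} \label{sec:Loci}

Preorders play no role in this section.

\subsection{Polyhedra without integer points}

\begin{lm} \label{lm:Flat}
Let $d \geq 1$, and let $K=\{z \in \RR^d \mid Mz>b\}$ be defined by
finitely many strict affine inequalities with real coefficients. If $K \cap
\ZZ^d=\emptyset$, then $\langle c,\cdot \rangle$ is bounded on $K$ for some
nonzero $c \in \ZZ^d$.
\end{lm}

\begin{proof}
We may assume that $K \neq \emptyset$. Set $V:=\{v \mid Mv \geq 0\}$. Then
$K$ is contained in the sum of a bounded set and $V$, so we are done if
some nonzero $c \in \ZZ^d$ is orthogonal to $V$. Suppose that there is no
such $c$. Then each of the countably many hyperplanes $c^\perp$ meets the
span of $V$ in a proper subspace. Since $V$ has nonempty interior in its
span, some $v \in V$ lies on none of them; that is, the coordinates of $v$
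are linearly independent over $\QQ$. By Kronecker's theorem, $\RR_{\geq
0}v+\ZZ^d$ meets the open set $-K$. So $K+\RR_{\geq 0}v$ contains an
integer point. This is impossible, as $K+V \subseteq K$.
\end{proof}

\subsection{Linear formulas with generic parameters}

For $N \geq 0$, call $p \in \RR^N$ {\em generic} if $1,p_1,\ldots,p_N$ are
linearly independent over $\QQ$. Equivalently, $p$ avoids the union $H(N)$
of all rational affine hyperplanes in $\RR^N$.

\begin{de}
A {\em linear formula} $\Psi(p,z)$, with parameters $p=(p_1,\ldots,p_N)$
and unknowns $z=(z_1,\ldots,z_d)$, is a boolean combination of inequalities
$\ell(p,z)>0$, where
\[ \ell(p,z)=\ell_0(z)+p_1\ell_1(z)+\cdots+p_N\ell_N(z) \]
and the $\ell_i$ are affine functions with rational coefficients.
\end{de}

For generic $p$ and $z \in \ZZ^d$, we have
\begin{equation} \label{eq:Split}
\ell(p,z)=0 \quad \Leftrightarrow \quad \ell_0(z)=\cdots=\ell_N(z)=0.
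\end{equation}

\begin{de}
A condition on generic points $p \in \RR^N$ is {\em listable} if some
algorithm lists $\QQ$-semi-algebraic subsets of $\RR^N$ such that a generic
$p$ satisfies the condition if and only if it lies in one of them.
\end{de}

Listability is always meant uniformly: the listing algorithm can be
computed from the data defining the condition. First-order conditions are
listable by Tarski's theorem. Listable conditions are closed under finite
conjunctions (list the intersections) and under computably enumerated
disjunctions (interleave the lists).

\begin{prop} \label{prop:Listable}
For every linear formula $\Psi$, the condition that $\Psi(p,z)$ has no
solution $z \in \ZZ^d$ is listable.
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$, the condition is itself
$\QQ$-semi-algebraic. Let $d \geq 1$. We can write $\Psi$ as a finite
disjunction of systems of strict inequalities $\ell>0$ and equations
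$\ell=0$. By closure under finite conjunctions, we may assume that $\Psi$
is one such system. We discard any equation in which all $\ell_i$ are zero.

For each nonzero rational affine function $h$ on $\RR^d$, the condition
\[ W_h(p): \quad \Psi(p,z) \text{ has no solution } z \in \ZZ^d
\text{ with } h(z)=0 \]
is listable. Indeed, by the Euclidean algorithm we either find that $h$ has
no integer zero, so that $W_h$ always holds, or compute an integral affine
map from $\ZZ^{d-1}$ onto the set of integer zeros of $h$. Substituting
this map into $\Psi$ gives a linear formula in $d-1$ unknowns, to which the
induction hypothesis applies.

If $\Psi$ contains an equation $\ell=0$, choose $i$ with $\ell_i \neq 0$.
By \eqref{eq:Split}, the condition in the proposition is then equivalent to
$W_{\ell_i}(p)$, and we are done.

Otherwise, $\Psi$ consists of strict inequalities. We claim that it has no
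integer solution if and only if there are $c \in \ZZ^d \setminus \{0\}$ and
$b \in \NN$ such that
\begin{enumerate}
\item every $z \in \RR^d$ satisfying $\Psi(p,z)$ has $|\langle c,z \rangle|
\leq b$; and
\item $W_{\langle c,\cdot \rangle-a}(p)$ holds for each integer $a$ with
$|a| \leq b$.
\end{enumerate}
These conditions exclude integer solutions, because $\langle c,z \rangle
\in \ZZ$ for $z \in \ZZ^d$. Conversely, if there is no integer solution,
then Lemma~\ref{lm:Flat} gives $c,b$ satisfying (1), and (2) is automatic.
Now (1) is a first-order condition on $p$, and (2) is a finite conjunction
of listable conditions. Taking the disjunction over all $(c,b)$ completes
the proof.
\end{proof}

\begin{re}
Lemma~\ref{lm:Flat} fails if equations are allowed: the line
$z_2=\sqrt{2}z_1+\frac12$ has no integer point, yet every nonzero integral
linear form is unbounded on it. This is why we need \eqref{eq:Split}, and
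so why rational hyperplanes are removed. If hyperplanes through the origin
are preferred, replace $p$ by $(1,p) \in \RR^{N+1}$ throughout.
\end{re}

\subsection{Detecting generic points}

The next lemma is needed only for Theorem~\ref{thm:Algorithm}. It takes the
place of the test by cylindrical algebraic decomposition
in~\cite[\S8]{DMS26}.

\begin{lm} \label{lm:Generic}
There is an algorithm that, on input a $\QQ$-semi-algebraic set $B
\subseteq \RR^N$, halts if and only if $B$ contains a generic point.
\end{lm}

\begin{proof}
Search for $r \geq 0$, polynomials $f,g_0,\ldots,g_N \in
\QQ[x_1,\ldots,x_r,y]$, and a nonempty open box $U \subseteq \RR^r$ with
rational corners, such that
\begin{enumerate}
\item $f$ is irreducible, and $g_0,\ldots,g_N$ are linearly independent
over $\QQ$ and have smaller degree in $y$ than $f$; and
\item for each $a \in U$ there is a $b \in \RR$ with $f(a,b)=0$,
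$g_0(a,b) \neq 0$, and $(g_i(a,b)/g_0(a,b))_{i \in [N]} \in B$.
\end{enumerate}
Condition (1) is decidable by factorisation over $\QQ$ and linear algebra,
and (2) by Tarski's theorem.

If the search succeeds, take $a \in U$ with algebraically independent
coordinates, and $b$ as in (2). By Gauss's lemma, $f(a,y)$ is a scalar
multiple of the minimal polynomial of $b$ over $\QQ(a)$. By (1), the
numbers $g_i(a,b)$ are therefore linearly independent over $\QQ$, so the
point in (2) is generic.

Conversely, let $p \in B$ be generic. Write $\QQ(p)=\QQ(a,b)$, with
$a=(a_1,\ldots,a_r)$ a transcendence basis and $b$ a primitive element over
$\QQ(a)$. Choose an irreducible $f$ with $f(a,b)=0$, and write
$p_i=g_i(a,b)/g_0(a)$, where $g_0$ does not involve $y$ and $\deg_y
g_i<\deg_y f$. Then (1) holds because $p$ is generic. The points of $\RR^r$
that satisfy the requirement in (2) form a $\QQ$-semi-algebraic set
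containing $a$. No nonzero rational polynomial vanishes at $a$, so this set
contains a box around $a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of Theorems~\ref{thm:Main}--\ref{thm:Algorithm}}
\label{sec:Mains}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Fix a presentation as in \S\ref{ssec:Presentations}, regard $F=\NN^n \times
[m]$ as a subset of $\ZZ^{n+1}$, and let $e_1,\ldots,e_n$ be the generators
of $\NN^n$. A linear formula $\Phi(p,s,t)$, with $N$ parameters and
unknowns $s,t \in \ZZ^{n+1}$, defines for each $p \in \RR^N$ a relation
$\leq^p$ on $F$. This relation is an element of $\cP_\Pi(S)$ if and only if
the following hold for all $s,t,q \in F$:
\begin{gather*}
s \leq^p t \ \text{ or }\ t \leq^p s; \qquad\quad
s \leq^p t \leq^p q \ \Rightarrow\ s \leq^p q;\\
s \leq^p t \ \Rightarrow\ s+e_i \leq^p t+e_i \quad (i \in [n]); \qquad\quad
s_i \leq^p t_i \leq^p s_i \quad (i \in [r]).
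\end{gather*}
The statement that $s,t,q$ lie in $F$ and violate one of these finitely
many requirements is a linear formula in $3(n+1)$ integer unknowns. So
Proposition~\ref{prop:Listable} produces a list of $\QQ$-semi-algebraic
sets such that a generic $p$ lies in one of them precisely when
${\leq^p} \in \cP_\Pi(S)$.

Interleaving these lists, enumerate all triples $(N_i,\Phi_i,A_i)$ in which
$\Phi_i$ is a linear formula with $N_i$ parameters and $A_i$ is on its
list. There are infinitely many, since for each $N$ a tautology defines a
preorder. Set $H_i:=H(N_i)$ and $C_i:=A_i \setminus H_i$, and let
$\phi_i(p)$ be the preorder defined by $\Phi_i(p,\cdot,\cdot)$.

To prove (1), let ${\leq} \in \cP_\Pi(S)$. By Theorem~\ref{thm:PL}, its
pull-back to $F$ is defined by a boolean combination of affine inequalities
in $(s,t)$ with real coefficients. Choose a $\QQ$-basis $1,p_1,\ldots,p_N$
of the space spanned by $1$ and these coefficients. Then $p$ is generic,
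and expanding the coefficients in this basis gives a linear formula $\Phi$
with ${\leq^p}={\leq}$. Hence $p$ lies in a set on the list for $\Phi$, and
${\leq}=\phi_i(p)$ for the corresponding $i$.

For (2), represent $s,t$ by elements of $F$ and set
\[ A'_{ist}:=\{p \in A_i \mid \text{not } \Phi_i(p,t,s)\}. \]
This set is $\QQ$-semi-algebraic and computable, and
$\phi_i^{-1}(\{s<t\})=A'_{ist} \setminus H_i$. Finally, for fixed $s,t$
each inequality in $\Phi_i(p,t,s)$ has the form $h(p)>0$ with $h$ affine
and rational. Such an $h$ either is zero or has no zero outside $H_i$, so
its sign is locally constant on $C_i$. Thus $\phi_i^{-1}(\{s<t\})$ is open
and closed in $C_i$, and $\phi_i$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ineqs}]
Apply Theorem~\ref{thm:PL} with $k=0$ and $J=[m]$, and fix the two labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Algorithm}]
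Following~\cite[\S8]{DMS26}, we search for a model and for a refutation at
the same time. By Theorem~\ref{thm:Main}, for each $i$ we can compute a
$\QQ$-semi-algebraic set $B_i \subseteq A_i$ whose generic points are
exactly the $p \in C_i$ for which $\phi_i(p)$ satisfies $\psi$. The first
search interleaves the algorithm of Lemma~\ref{lm:Generic} on
$B_1,B_2,\ldots$. It halts if and only if some preorder satisfies $\psi$.

For the second search, treat each expression $s \leq t$ with $s,t \in F$ as
a propositional variable. The instances of the four requirements displayed
in the proof of Theorem~\ref{thm:Main}, together with $\psi$, form a
computably enumerable set of propositional formulas. We look for an
unsatisfiable finite subset. By compactness, there is one if and only if no
preorder satisfies $\psi$. So exactly one of the two searches halts.

For the last statement, a universal sentence $\forall u_1,\ldots,u_n:
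\theta(u_1,\ldots,u_n)$ fails in some totally ordered commutative monoid if
and only if some preorder on $\NN^n$ satisfies $\neg\theta(e_1,\ldots,e_n)$,
with $=$ read as $\approx$. In one direction, pull the order back along
$e_i \mapsto u_i$; in the other, pass to $\NN^n/{\approx}$. Using $\NN^n
\times [m]$ instead, the same argument decides universal sentences about
inequalities in preordered $\Pi$-sets.
\end{proof}

\begin{thebibliography}{BCCZ10}

\bibitem[BCCZ10]{BCCZ10}
A.~Basu, M.~Conforti, G.~Cornu\'ejols, and G.~Zambelli.
\newblock Maximal lattice-free convex sets in linear subspaces.
\newblock {\em Math. Oper. Res.}, 35(3):704--720, 2010.

\bibitem[DJL$^+$18]{DJLMPW18}
L.~Daviaud, M.~Jurdzi\'nski, R.~Lazi\'c, F.~Mazowiecki, G.~A. P\'erez, and
J.~Worrell.
\newblock When are emptiness and containment decidable for probabilistic
automata?
\newblock arXiv:1804.09077, 2018.

\bibitem[DMS26]{DMS26}
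J.~Draisma, G.~Metcalfe, and S.~Santschi.
\newblock The space of preorders on a commutative monoid.
\newblock arXiv:2607.07473, 2026.

\bibitem[HW79]{HW79}
G.~H. Hardy and E.~M. Wright.
\newblock {\em An Introduction to the Theory of Numbers}.
\newblock Oxford University Press, 5th edition, 1979.

\bibitem[Khi48]{Khinchine48}
A.~Khinchine.
\newblock A quantitative formulation of Kronecker's theory of approximation
(in Russian).
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 12:113--122, 1948.

\bibitem[Kho22]{Khovanskii22}
A.~Khovanskii.
\newblock Total order compatible with addition on commutative semigroups.
\newblock arXiv:2210.12835, 2022.

\bibitem[KP00]{KP00}
L.~Khachiyan and L.~Porkolab.
\newblock Integer optimization on convex semialgebraic sets.
\newblock {\em Discrete Comput. Geom.}, 23:207--224, 2000.

\bibitem[Len83]{Lenstra83}
H.~W. Lenstra, Jr.
\newblock Integer programming with a fixed number of variables.
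\newblock {\em Math. Oper. Res.}, 8(4):538--548, 1983.

\bibitem[Rob85]{Robbiano85}
L.~Robbiano.
\newblock Term orderings on the polynomial ring.
\newblock In {\em EUROCAL '85, Vol.~2}, volume 204 of {\em Lect. Notes
Comput. Sci.}, pages 513--517. Springer, 1985.

\bibitem[Roc70]{Rockafellar70}
R.~T. Rockafellar.
\newblock {\em Convex Analysis}.
\newblock Princeton University Press, 1970.

\bibitem[RR97]{Rust97}
C.~J. Rust and G.~J. Reid.
\newblock Rankings of partial derivatives.
\newblock In {\em Proceedings of ISSAC '97}, pages 9--16. ACM Press, 1997.

\bibitem[Sch86]{Schrijver86}
A.~Schrijver.
\newblock {\em Theory of Linear and Integer Programming}.
\newblock Wiley, 1986.

\bibitem[Sol21]{Soltan21}
V.~Soltan.
\newblock Support and separation properties of convex sets in finite
dimension.
\newblock {\em Extracta Math.}, 36(2):241--278, 2021.

\bibitem[Tar51]{Tarski51}
A.~Tarski.
\newblock {\em A Decision Method for Elementary Algebra and Geometry}.
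\newblock University of California Press, 2nd edition, 1951.

\end{thebibliography}

\end{document}
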